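# Onset of the $1/k^4$ tail of the momentum distribution in the thermal one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the momentum distribution of the repulsive one-dimensional Bose gas above the thermal momentum. When the temperature is large compared with the ground-state chemical potential, we prove that the distribution is the Bose function plus the Tan tail $\mathcal C/k^4$. The relative error vanishes uniformly in momentum and interaction strength. The result covers the fermionized, classical and degenerate gases, and the quasicondensate down to $T=\gamma^{1-\epsilon}T_d$, far below the hole anomaly. It gives the onset of the tail, $k_*^2=T[\ln A+2\ln\ln A+o(1)]$, where $A=zT^2/\mathcal C$ and $z$ is the fugacity, together with a universal crossover function. There is no $1/|k|^3$ term at any positive temperature.

---

Contact interactions produce a tail $\mathcal C/k^4$ in the momentum distribution [1–3]. At finite temperature this law has been derived from the cusp of the wavefunction and from the operator product expansion [4,5]. These derivations identify the limit $k\to\infty$, but not the momentum at which it is reached.

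Numerical work shows that this momentum grows with temperature. Xu and Rigol found that the tail becomes harder to observe although the contact increases [6,7]. Yao *et al.* compared Monte Carlo distributions with the ideal-gas profile and with the tail [8]. Bogoliubov theory suggests that a thermal part and a tail simply add [9], but it applies only to the quasicondensate. Interpolations between short and long distances have also been constructed [10].

De Rosi, Astrakharchik, Olshanii and Boronat proposed a tail formula for all regimes, with a lower cutoff $k_{\min}$ [11]. In their formula a $1/|k|^3$ term screens the Tan law above the hole-anomaly temperature $T_A$ [12].

Here we replace that formula by one with a proven relative error. The tail is hidden by the ordinary Bose function, up to a momentum that we determine. At weak coupling this already happens at $T\ll T_A$. We know of no earlier controlled result that is uniform in both momentum and coupling.

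## Model

We set $\hbar=k_B=1$ and the mass to $1/2$. On a ring of length $L$,

$$H=\int dx\,\big(\partial_x\psi^\dagger\partial_x\psi+c\,\psi^{\dagger2}\psi^2\big),\qquad 0<c<\infty. \tag{1}$$

Averages refer to the Gibbs state of $K=H-\mu N$, with density $n$ and fugacity $z=e^{\mu/T}$. We write

$$n_k=\langle a_k^\dagger a_k\rangle,\qquad n_B(k)=\frac1{e^{(k^2-\mu)/T}-1},\qquad \mathcal C=c^2\langle\psi^{\dagger2}\psi^2\rangle .$$

Every estimate holds on all sufficiently long rings, uniformly in $k$. The limit $L\to\infty$ is taken first, and our statements apply to every limit point of $n_k$. In this limit $n$ and $\mathcal C$ follow from the Yang–Yang equation [13]. The proofs do not use integrability.

Let $\gamma=c/n$, $T_d=n^2$ and $\tilde T=T/T_d$. The ground-state chemical potential is of order $\min(cn,n^2)$ [14], so we measure temperature by

$$\theta=\tilde T/\min(\gamma,1).$$

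For $\gamma\ll1$ the top of the hole branch, which sets the scale of $T_A$ [12], is of order $\sqrt\gamma\,T_d$. The anomaly therefore lies at $\theta\sim\gamma^{-1/2}\gg1$.

## One-Body Density Matrix

At any fixed $c$, $\mu$ and $T>0$ we prove below that

$$n_k=\frac{\mathcal C}{k^4}\big[1+O(|k|^{-1/4})\big]. \tag{2}$$

Fourier transformation then gives, with $e_{\rm kin}$ the kinetic energy density,

$$g_1(x)=n-\tfrac12e_{\rm kin}x^2+\tfrac1{12}\mathcal C|x|^3+O(|x|^{13/4}). \tag{3}$$

The leading terms of (2) and (3) are known [3–5]. The remainder bounds hold pointwise in the infinite system, and they exclude a $1/|k|^3$ term.

In Ref. [11] that term arises because the Fourier integral of (3) is cut off at $|x|=1/k_{\min}$. It is an endpoint contribution, and the omitted range cancels it.

## Momentum Distribution

**Theorem.** *Fix $\epsilon>0$. Let $\theta\to\infty$ along any path in the $(\gamma,\tilde T)$ plane on which $\tilde T\ge\gamma^{1-\epsilon}$ whenever $\gamma<1$. Then $A=zT^2/\mathcal C\to\infty$, and*

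$$\sup_{k^2\ge T}\left|\frac{n_k}{n_B(k)+\mathcal C/k^4}-1\right|\longrightarrow0 . \tag{4}$$

Let $k_*$ be the larger root of $ze^{-k^2/T}=\mathcal C/k^4$. In terms of the Lambert function,

$$k_*^2=-2T\,W_{-1}\!\Big(-\frac1{2\sqrt A}\Big)=T\big[\ln A+2\ln\ln A+o(1)\big]. \tag{5}$$

Substitution in (4) gives the same crossover in every regime:

$$\frac{k^4n_k}{\mathcal C}\longrightarrow1+e^{-y}\qquad\text{at } k^2=k_*^2+yT . \tag{6}$$

The function $k^4n_B$ decreases for $k^2\ge2T$. Hence the Tan law holds to a relative accuracy $\delta$ from $k^2=k_*^2+T\ln(1/\delta)+o(T)$ onward, and fails just below this value.

The estimates of $z$ and $\mathcal C$ in the Supplemental Material give the following limits. Here $g_2=\mathcal C/(cn)^2$, which is of order one in the first row.

| Regime | $A$ |
|---|---|
| $\gamma^{1-\epsilon}\le\tilde T\ll1$ | $\tilde T^2/(g_2\gamma^2)$ |
| $\tilde T\gg\max(1,\gamma^2)$ | $\sqrt\pi\,\tilde T^{3/2}/\gamma^2$ |
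| $1\ll\tilde T\ll\gamma^2$ | $\sqrt{\pi\tilde T}$ |

The cutoff of Ref. [11] tends to $\sqrt{T/2}$, so $k_*/k_{\min}\simeq\sqrt{2\ln A}$ diverges. Along $\tilde T=\gamma^\alpha$, with $0<\alpha<1$ and $\gamma\to0$,

$$k_*^2\simeq2(1-\alpha)\,T\ln(1/\gamma). \tag{7}$$

Nothing distinguishes the anomaly value $\alpha=1/2$. For $\alpha>1/2$ the tail is hidden at the thermal momentum although $T/T_A\to0$.

**An exact decomposition.** From now on $T=1$, and $C$ and $a$ denote positive constants. Put $\xi=k^2-\mu$. Then

$$[a_k,K]=\xi a_k+2J_k,\qquad J_k=\frac c{\sqrt L}\int dx\,e^{-ikx}\psi^\dagger\psi\psi .$$

On pairs of eigenstates of $K$, with Gibbs weights $w_i$, define

$$F_{fi}=\sqrt{w_i}\langle f|a_k|i\rangle,\qquad \Phi_{fi}=\sqrt{w_i}\langle f|J_k|i\rangle,\qquad u_{fi}=K_f-K_i+\xi .$$

The commutator reads $uF=-2\Phi$, componentwise. Therefore $F=\Theta+Y$, where

$$\Theta=e^{-u/2}F,\qquad Y=-2\int_0^{1/2}ds\,e^{-su}\Phi .$$

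Introduce $\mathcal J(s)=e^{s\mu}\langle e^{sK}J_k^\dagger e^{-sK}J_k\rangle$. The $\ell^2$ norms are $\|F\|^2=n_k$ and

$$\|\Theta\|^2=e^{-\xi}(1+n_k),\qquad \|Y\|^2=4\int_0^1ds\,\min(s,1-s)\,e^{-sk^2}\mathcal J(s). \tag{8}$$

A fast particle that leaves a contact and then moves freely would give $\mathcal J(s)=\mathcal Ce^{-sk^2}$. We measure the deviation from this by

$$E_k=\frac{k^4}{\mathcal C}\int_0^1ds\;s(1-s)^{3/4}e^{-sk^2}\,\big|\mathcal J(s)-\mathcal Ce^{-sk^2}\big| .$$

**Lemma 1.** *Let $k^2\ge\max(1,2\mu)$. Put $S=n_B+\mathcal C/k^4$, $\eta=E_k+e^{-k^2/2}$ and $\zeta=\eta\,\mathcal C/(k^4S)$. Then $|n_k/S-1|\le C(\zeta+\sqrt\zeta)$.*

*Proof.* Equation (8) gives $\|Y\|^2=\mathcal Ck^{-4}[1+O(\eta)]$. The cross term is

$$\langle\Theta,Y\rangle=-4\int_{1/4}^{1/2}dt\,\langle e^{-tu}F,e^{-tu}\Phi\rangle .$$

In this range $\|e^{-tu}F\|^2\le\|F\|^2+\|\Theta\|^2\le 2n_k+n_B$. By Cauchy–Schwarz,

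$$|\langle\Theta,Y\rangle|^2\le C(n_k+n_B)\int_{1/2}^1ds\,(1-s)^{3/4}e^{-sk^2}\mathcal J(s)\le C(n_k+S)\,\zeta S .$$

Expanding $\|\Theta+Y\|^2$ gives $n_k=n_B+(1+n_B)(\|Y\|^2+2\langle\Theta,Y\rangle)$, and $n_B\le Ce^{-k^2/2}$. Thus

$$|n_k-S|\le C\zeta S+C\sqrt{\zeta S(n_k+S)},$$

which implies the claim. ∎

The Supplemental Material proves two estimates of $E_k$. It also shows that $\mu\le4cn$ always holds.

**Proposition 1.** *There is $z_0>0$ such that, for $z\le z_0$ and $k\ge1$, uniformly in $c$,*

$$n\asymp z,\qquad \mathcal C\asymp z^2\min(c,1)^2,\qquad E_k\le C(z+k^{-2}).$$

**Proposition 2.** *Let $|\mu|\le M$, $c\le M$ and $j\in\mathbb N$. With constants depending only on $M$ and $j$, for $k^2\ge\max(1,C\mu)$,*

$$n\ge a,\qquad \mathcal C\asymp c^2n^2,\qquad E_k\le C\big[k^{-1/2}+n^2(cn/k)^j\big].$$

Equation (2) follows from Proposition 2 and Lemma 1.

*Proof of the Theorem.* It suffices to treat subsequences on which $z\to0$ or $z$ is bounded below.

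If $z\to0$, Proposition 1 gives $A\ge a/z\to\infty$ and $\eta\le Ck^{-1/2}+o(1)$.

If $z$ is bounded below, then so is $n$, by Proposition 1 and monotonicity in $\mu$. Hence $cn=1/\theta\to0$, $c\to0$ and $\mu\le4cn\to0$. Proposition 2 therefore applies for all $k\ge1$, and $A\asymp\theta^2$. The hypothesis on $\tilde T$ implies $n^2\le\theta^{1/\epsilon}$. Choosing $j>1/\epsilon$ again gives $\eta\le Ck^{-1/2}+o(1)$.

In both cases $\zeta\le\eta\min(1,e^{k^2}/A)$. For $k^2\le\frac12\ln A$ this is $O(A^{-1/2})$. For larger $k$, $\eta$ itself tends to zero. Lemma 1 completes the proof. ∎

## Experimental Considerations

Equations (5) and (6) contain no fitting parameter, since $z$ and $\mathcal C$ are thermodynamic quantities. At the onset, the occupation is $n_{k_*}\simeq2z/(A\ln^2A)$. This sets the sensitivity needed to measure the contact from the tail. A power-law fit below $k_*$ probes the thermal cloud instead.

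Our formulas are asymptotic. The proven convergence is logarithmic, and we have not evaluated the constants.

## Conclusions

Thermal fading of the Tan tail is a crossover between the Bose function and an intact $\mathcal C/k^4$ law. We have proved its location and shape uniformly in the coupling.

In the remaining strip $\gamma\ll\tilde T<\gamma^{1-\epsilon}$, we prove only that the tail is hidden below $k_*$, by Eq. (S5). A uniform description for $\theta\lesssim1$ remains open, although Eq. (2) holds there at each fixed set of parameters.

---

# Supplemental Material

We keep $T=1$. The heat kernel is $p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$, periodized on the ring, and $\rho=\psi^\dagger\psi$. The fields $\psi,\bar\psi$ live on an imaginary-time circle of length one. Correlators are time ordered, and normal ordered at equal times. With $B=\bar\psi\psi\psi$ and $\bar B=\bar\psi\bar\psi\psi$,

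$$\mathcal J(s)=c^2e^{s\mu}\int dx\,e^{-ikx}\langle\bar B(0,s)B(x,0)\rangle. \tag{S1}$$

We use the Feynman–Kac representation [15]. A correlator is a sum over Brownian paths, called legs, that run forward in time from each $\bar\psi$ to some $\psi$. A leg may wind around the time circle, and one of duration $t$ has mass $e^{\mu t}p_t$.

The legs carry the weight $\mathbb E\,e^{-U}$. Here $U\ge0$ is their interaction with one another and with a random gas of closed loops of density $n$. For $z<1$, the intensity of the loops is at most that of the ideal gas. Dropping any part of $U$ gives an upper bound.

## S1. Dilute Gas

We prove Proposition 1. Let $c_*=\min(c,1)$.

Two particles that start at one point propagate with kernel $p_{t/2}(X)Q_t(r)$, in center-of-mass and relative coordinates. The relative kernel is

$$Q_t(r)=-\int_0^\infty dv\,e^{-cv/2}p_{2t}'(|r|+v),\qquad Q_t(0)=\int\frac{dq}{2\pi}\frac{4q^2e^{-2tq^2}}{4q^2+c^2}.$$

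Hence $c^2Q_1(0)\asymp c_*^2$. For $t\le1$ we also have $c^2Q_t(0)\le Cc_*^2t^{-3/2}$ and

$$c\,Q_t(r)\le Cc_*t^{-1/2}p_{4t}(r). \tag{S2}$$

**Terms of order $z^3$ and higher.** Equation (S1) has three legs. A configuration in which $j\ge2$ strands cross the time interval $(s,1)$ carries the factor $z^j$.

For $j\ge3$, keep only two interactions: that of the two legs leaving $\bar B$ during the first half of this interval, and that of the two legs entering $B$ during the second half. By (S2), including the prefactor $c^2$, we obtain $Cc_*^2/(1-s)$ times three free kernels with doubled diffusion constant.

At least one leg joins $B$ to $\bar B$, and at least one has duration $\ge1$. The $x$ integral is therefore at most $C(1-s)^{-1/2}$. The number of winding patterns is polynomial in $j$. These terms sum to $O\big(z^3c_*^2(1-s)^{-3/2}\big)$.

**The term of order $z^2$.** One leg goes from $B$ to $\bar B$ in time $s$, and an interacting pair returns in time $t=1-s$. The probability that a loop meets a given interval of length $D$ is at most

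$$\sum_{j\ge1} j^{-1}z^jp_j(0)\,(D+C\sqrt j)\le Cz(1+D).$$

We thus need the mean spatial range of the legs. The single leg and the center of mass are Gaussian bridges, with range of order one.

For the relative coordinate, $u(r)=\cosh(r/\sqrt2)+(c/\sqrt2)\sinh(|r|/\sqrt2)$ solves $2u''-2c\,\delta(r)u=u$. The weight for reaching $|r|=D$ within unit time is therefore at most $e/u(D)$. By time reversal, at the cost of a factor two, we may suppose that this happens before $t/2$.

Applying (S2) to the rest of the path, $c^2$ times the weight of paths with $\max|r|\ge D\ge1$ is at most $Cc_*^2t^{-1}e^{-D/2}$. The loops therefore also contribute $O\big(z^3c_*^2(1-s)^{-3/2}\big)$. The same range bounds, with the Gaussian bound for paths winding around the ring, control finite-size corrections.

The remaining Gaussian integral gives

$$\mathcal J(s)=2z^2c^2Q_{1-s}(0)\,p_{(1+s)/2}(0)\,e^{-k^2s\frac{1-s}{1+s}}+O\big(z^3c_*^2(1-s)^{-3/2}\big). \tag{S3}$$

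The same argument with one or two legs gives

$$n=\frac z{\sqrt{4\pi}}[1+O(z)],\qquad \mathcal C=2z^2c^2Q_1(0)p_{1/2}(0)[1+O(z)].$$

As $z\to0$, this yields the familiar limits $\mathcal C\simeq2c^2n^2$ for $c\ll1$ and $\mathcal C\simeq2n^2$ for $c\gg1$.

For $s\le1/2$, the prefactor in (S3) differs from its value at $s=0$ by a relative amount $O(s)$. Its exponential differs from $e^{-sk^2}$ by at most $2k^2s^2e^{-sk^2/3}\le Cs$. For $s\ge1/2$ we bound the two terms separately. Hence

$$|\mathcal J(s)-\mathcal Ce^{-sk^2}|\le C\,\mathcal C\,(z+s)(1-s)^{-3/2}.$$

Integration gives $E_k\le C(z+k^{-2})$. ∎

## S2. Bounds on Correlation Functions

Let $b$ annihilate a normalized orbital $e$. Put $\nu=\langle b^\dagger b\rangle$ and $y=\ln(1+1/\nu)$. Jensen's inequality in the eigenbasis of $K$ gives the energy–entropy inequalities [16]

$$\langle b^\dagger[b,K]\rangle\le\nu y,\qquad \langle b[b^\dagger,K]\rangle\le-(\nu+1)y .$$

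Their sum is $y\le\langle[[b,K],b^\dagger]\rangle$, that is,

$$y\le\int dx\,\big[|e'|^2+(4c\langle\rho\rangle-\mu)|e|^2\big]. \tag{S4}$$

These inequalities also hold when $\mu$ depends on $x$. For plane waves they give

$$\mu\le4cn,\qquad n_k\ge\big(e^{k^2-\mu+4cn}-1\big)^{-1}. \tag{S5}$$

From now on $|\mu|\le M$ and $c\le M$. Define

$$R^{-2}=|\mu|+c^{2/3},\qquad \bar n=R+\max(\mu,0)/c .$$

Then $R\ge a$, $c\le R^{-3}$ and $c\bar n\le2R^{-2}\le C$.

If $cn\ge R^{-2}$, then $n\ge R$. Otherwise, summing (S5) over $k$ gives $n\ge aR$. Together with $\mu\le4cn$, this shows that $n\ge a\bar n$.

**Lemma 2.** *Suppose $\mu\ge-c^{2/3}$, and replace $\mu$ in $K$ by any function with $|\mu(x)|\le CR^{-2}$. Let a bar denote the spatial average with weight $f=e^{-|x-x_0|/R}$. Then $\bar\rho:=\overline{\langle\rho\rangle}\le C\bar n$.*

*Proof.* Use the normalized orbitals $e_q\propto\sqrt f\,e^{iqx}$, with $q\in2\pi\mathbb Z/L$. The sum of their projectors is multiplication by a constant times $f$. Put

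$$\mathsf t=L^{-1}\sum_qq^2\nu_q,\qquad \mathsf w=\overline{\langle\psi^{\dagger2}\psi^2\rangle}.$$

Summing the first energy–entropy inequality over $q$ gives

$$\mathsf t+2c\mathsf w\le CR^{-2}\bar\rho+L^{-1}\sum_q\nu_qy_q .$$

By (S4), $y_q\le q^2+\delta$ with $\delta=CR^{-2}+4c\bar\rho$.

Take $0<\lambda\le1/2$. The quantity $\nu_q[y_q-(1-\lambda)q^2]$ can be positive only if $y_q>q^2/2$. It is then at most $\min\{1,(\delta+\lambda q^2)/(e^{q^2/2}-1)\}$. Summing over $q$,

$$\lambda\mathsf t+2c\mathsf w\le C\big(R^{-2}\bar\rho+\sqrt\delta+\lambda\big). \tag{S6}$$

For a lower bound we use local exclusion [17]. Two bosons in a Neumann box of length $d$, with kinetic energy multiplied by $\lambda$, have energy at least $a\min(c/d,\lambda/d^2)$. This follows from scaling and concavity in $c$. For $N$ bosons, grouping them in pairs gives at least $(N-1)/2$ times this bound.

We may assume $\bar\rho\ge\max(2c,7/R)$, since otherwise $\bar\rho\le C\bar n$ already. Choose $\lambda=c/\bar\rho$ and boxes with $6\le d\bar\rho\le7$. The weight $f$ varies by at most a factor $e$ within a box, so

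$$\lambda\,\overline{\langle\partial\psi^\dagger\partial\psi\rangle}+c\mathsf w\ge ac\bar\rho^2. \tag{S7}$$

Also $\overline{\langle\partial\psi^\dagger\partial\psi\rangle}\le2\mathsf t+R^{-2}\bar\rho$. Write $\bar\rho=X/(cR^2)$. Combining (S6), (S7) and $c\le R^{-3}$ gives $X^2\le C(X+1)$. Finally, $1/(cR^2)\le C\bar n$ when $\mu\ge-c^{2/3}$. ∎

A *pairing* joins a $\bar\psi$ to a $\psi$. Its duration $\tau\in(0,1]$ is the forward time between them.

**Lemma 3.** *We have $n\asymp\bar n$. For $m$ fields of each kind,*

$$0\le\Big\langle\prod\psi\prod\bar\psi\Big\rangle\le C_m\sum_\pi n^{m-|\pi|}\prod_{\rm pairings}p_\tau(x-y), \tag{S8}$$

*where $\pi$ runs over sets of disjoint pairings, including the empty set.*

*A term gains a factor $e^{-aD/n}$ if every unpaired field lies at a point $x_0$ or at distance at least $D$ from it, and those at $x_0$ contain unequal numbers of $\psi$ and $\bar\psi$.*

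*Proof.* Legs of duration at most one give the pairings. We drop their interactions.

Let $\phi(x)=\pm\min(|x-x_0|,D)/\ell$, with $\ell=C_1\bar n$ and $C_1\ge2$. Let $\Sigma$ be the sum of $\phi$ over the unpaired $\bar\psi$ minus its sum over the unpaired $\psi$. Choose the sign so that $\Sigma\le-D/\ell$. It suffices to bound the remaining legs by $C\bar n^{m-|\pi|}e^{\Sigma+D/2\ell}$. For (S8) alone, take $D=0$.

If $\mu\le-c^{2/3}$, drop all interactions. Summing over its windings, each leg gives at most $CRe^{-|x-y|/2R}$, which suffices.

If $\mu>-c^{2/3}$, the same estimate applies to legs of duration at most $2R^2+2$, because $\mu R^2\le1$. From each longer leg, cut off both ends so that the rest begins and ends at integer times. The ends have durations between $R^2$ and $R^2+1$, and we drop their interactions. What remains is at most $C\langle O\rangle$, where $O$ is an equal-time, normal-ordered product of $2m'$ fields smeared with heat kernels of width $\asymp R$.

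We estimate $\langle O\rangle$ by a complex gauge rotation [18]. Write $N_\phi=\int\phi\rho$. Let $w$ be the sum of $e^{-|x-x_i|/R}$ over the $2m'$ centers, and put $\varphi=w/(\bar nR)$. With $Z={\rm Tr}\,e^{-K}$,

$$Z\langle O\rangle={\rm Tr}\Big[\big(e^{-N_\varphi}e^{N_\phi}Oe^{-N_\phi}e^{-N_\varphi}\big)W\Big],\qquad W=e^{N_{\varphi+\phi}}e^{-K}e^{N_{\varphi-\phi}} .$$

For functions $|f_i|\le Cw/R$, Cauchy–Schwarz gives

$$\|\psi(f_1)\cdots\psi(f_{m'})\Psi\|^2\le(C/R)^{m'}\langle\Psi,N_w^{m'}\Psi\rangle .$$

The operator in parentheses therefore has norm at most $C\bar n^{m'}$, times the part of $e^\Sigma$ belonging to these fields.

To bound $W$, set $\chi=\phi+(2\tau-1)\varphi$ and $W(\tau)=e^{N_\chi}e^{-\tau K}e^{N_{\varphi-\phi}}$. Then $W(0)=1$, $W(1)=W$ and

$$\partial_\tau W=-\big(e^{N_\chi}Ke^{-N_\chi}-2N_\varphi\big)W .$$

The Hermitian part of the bracket is at least $K-N_V$, where $V=2\varphi+2\varphi'^2+2\phi'^2$.

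Apply this to the antisymmetric tensor powers of $W$ in each particle-number sector. The product of the $r$ largest singular values of $W$ is at most the corresponding product for $e^{-K+N_V}$, for every $r$. By log-majorization, $\|W\|_1\le{\rm Tr}\,e^{-K+N_V}=:Z_V$.

Since $0\le V\le CR^{-2}$, Lemma 2 gives

$$\ln\frac{Z_V}Z=\int_0^1d\lambda\int dx\,V\langle\rho\rangle_{\mu+\lambda V}\le C+C\bar nD/\ell^2 .$$

This is at most $C+D/2\ell$ for $C_1$ large, which proves the bounds with $\bar n$ in place of $n$. The case $m=1$ gives $n\le C\bar n$. ∎

**The contact.** Lemma 3 gives $\mathcal C\le Cc^2n^2$. For the reverse bound, take $f=1$, for which (S6) and (S7) need no restriction on the sign of $\mu$.

Equation (S6) with $\lambda=1/2$ gives $\mathsf t\le Cn$, and (S7) then gives $\mathsf w\ge an^2-C$. On the other hand, keeping two legs of unit duration and applying Jensen's inequality gives $\mathsf w\ge az^2e^{-4cn-Cc}\ge a$. Together these imply $\mathcal C\asymp c^2n^2$.

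## S3. Momentum Distribution at Large Momenta

We complete the proof of Proposition 2. Fix $j\ge4$, and put $\kappa=k/(2j+2)$ and $\varepsilon=c(n+k)/k^2$.

Split $\psi=\psi_<+\psi_>$, where $\psi_>$ has a smooth even multiplier $h(q)$. We take $h=0$ for $|q|\le\kappa/2$ and $h=1$ for $|q|\ge\kappa$. For $k^2\ge C\mu$, we have $\xi_q=q^2-\mu\ge q^2/2$ on the support of $h$.

Integrating the Heisenberg equation around the time circle gives

$$\langle\psi_>(X)\,O\rangle=\int dY\,G(X-Y)\Big\langle\frac{\delta O}{\delta\bar\psi(Y)}-2cB(Y)O\Big\rangle, \tag{S9}$$

and the conjugate identity for $\bar\psi_>$. Here, for $0<\tau\le1$,

$$G(x,\tau)=\frac1L\sum_qh(q)\frac{e^{iqx-\tau\xi_q}}{1-e^{-\xi_q}} .$$

This kernel satisfies

$$\int dx\,(1+k|x|)|G|\le Ce^{-ak^2\tau},\qquad \sup_x|G|\le C\tau^{-1/2}e^{-ak^2\tau}. \tag{S10}$$

Indeed, for $k^2\tau\le1$, $G-e^{\mu\tau}p_\tau$ has a symbol that is smooth and rapidly decreasing on the scale $k$. For $k^2\tau\ge1$, the symbol of $G$ is such a function times $e^{-ak^2\tau}$.

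**Expansion.** We grow a graph from the vertex $B$ in (S1). Its free ends carry total momentum $k$, and there will be at most $2j+1$ of them. The term in which all ends are low-momentum fields therefore vanishes.

Order the unfiltered ends, starting with $\bar\psi$, and split according to the first high-momentum one. Applying (S9) to that end does one of three things:

1. It creates a new vertex, with a factor $-2c$.
2. It contracts with another end of the graph.
3. It attaches the graph to $\bar B$.

Repeat until the graph is attached or has $j$ new vertices. This produces finitely many terms, and the expansion is exact.

In each term, take absolute values and apply Lemma 3 to the remaining correlator. The low-momentum filters are convolutions with bounded $L^1$ norm, so they change only the constants below. We estimate each term after integration against $e^{-sk^2/2}ds$.

**Spanning tree.** A term with $r$ new vertices has $r+2$ vertices in all and $2r+3$ annihilation fields, which we call slots. Each vertex has two slots, except $\bar B$, which has one.

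We use a spanning tree made of the $r$ lines that created vertices and one last line:

- In an attached term, the last line is the attaching $G$.
- In an unattached term, it is a pairing that joins the graph to $\bar B$, if there is one.
- Otherwise the unpaired fields of $\bar B$ are unbalanced. The last line is then the decay factor of Lemma 3, bounded by a sum over the ends of $e^{-a|x|/n}$. Its integral is at most $Cn$.

Every slot outside the tree holds a factor $n$, or a line $G$ or $p_\tau$.

**Position integrals.** Order the vertices on the time circle. Let $\Delta_v$ be the gap preceding $v$, and let $v_*$ follow the largest gap. A line ending at $v$ has duration at least $\Delta_v$. Non-tree lines that end at $v_*$, or that return to their own vertex, are bounded by a constant and hence by $Cn$.

Integrate over the displacements along the tree. For each remaining line $l$, choose a tree line $e$ on the tree path between its ends. Hölder's inequality with exponent $b=2j+3$, together with (S10), shows that $l$ costs at most

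$$C\,\tau_e^{-1/2b}\,\tau_l^{-1/2+1/2b}. \tag{S11}$$

There are at most $b$ such lines, and at most two lines end at any vertex. Each gap therefore appears with a power at least $-1+1/2b$, so all time integrals converge.

**Time integrals.** The arcs spanned by the $r$ vertex-creating lines, together with $[0,s]$, connect all vertices. They cover every gap except at most one. The exponential factors are therefore bounded by $\exp(-ak^2\sum_{v\ne v_*}\Delta_v)$.

Rescale these $r+1$ gaps by $k^2$. This gives $k^{-2(r+1)}$, and by (S11) each non-tree slot contributes at most $C(n+k)$.

An attached term has $r+2$ such slots. If a line $G$ or the arc $[0,s]$ covers the largest gap, there is a further factor $e^{-ak^2}$, which absorbs powers of $k$. Otherwise $v_*\ne\bar B$, and its two slots are outside the tree and give $Cn^2$. In both cases,

$$\text{attached term}\le Cc^2n^2k^{-2}\varepsilon^r. \tag{S12}$$

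An unattached term has $r=j$ and at most $j+3$ non-tree slots. Since $(n+k)\varepsilon\le Cn$,

$$\text{unattached term}\le Cc^2k^{-2}n(n+k)^3\varepsilon^j\le Cc^2n^4k^{-2}\varepsilon^{j-3}. \tag{S13}$$

**The leading term.** All terms with $r=0$ except one contain a line $G$ of duration $1$ or $1-s$, and so gain a factor $e^{-ak^2}$. The exception is

$$c^2e^{s\mu}\int dx\,e^{-ikx}G(x,s)P(x,s),\qquad P(x,s)=\langle\bar\psi^2(0,s)\psi^2(x,0)\rangle .$$

Its contribution from $s\ge1/2$ is also exponentially small. Replacing $P$ by $P(0,0)=\mathcal C/c^2$ gives exactly $\mathcal Ce^{-sk^2}(1+n_B)$.

To bound the error of this replacement, we show that for $0\le s\le1/2$ and $0<t\le1/2$,

$$|P(x,s)-P(0,0)|\le Cn^2\Big[\frac{|x|+\sqrt s}{\sqrt t}+\sqrt t\Big]. \tag{S14}$$

For $s\ge t/2$ this follows from $P\le Cn^2$, which is Lemma 3. For $s<t/2$, use Duhamel's formula to propagate $\psi^2(x,0)$ freely back to the time $s-t$.

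The interaction between the two fields contributes at most $Ccn^2\int_0^t\tau^{-1/2}d\tau$. Their interaction with the density contributes at most $Ccn^3t$. Both bounds follow from Lemma 3, since all pairings have duration at least $1/2$, and both are $O(n^2\sqrt t)$.

The free term integrates two kernels $e^{\mu(t-s)}p_{t-s}(\cdot-x)$ against a correlator that is independent of $s$ and bounded by $Cn^2$. Each kernel differs from $e^{\mu t}p_t$ by at most $C(|x|+\sqrt s)/\sqrt t$ in $L^1$. This proves (S14).

Take $t=1/(2k)$ in (S14), and combine it with (S10), (S12) and (S13). Since $\varepsilon\le Ccn/k\le C/k$,

$$\int_0^1ds\,e^{-sk^2/2}\big|\mathcal J(s)-\mathcal Ce^{-sk^2}\big|\le C\frac{c^2n^2}{k^2}\Big[k^{-1/2}+n^2(cn/k)^{j-3}\Big].$$

Finally, $se^{-sk^2}\le Ck^{-2}e^{-sk^2/2}$ and $\mathcal C\asymp c^2n^2$. Renaming $j-3$ as $j$ gives Proposition 2. ∎
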